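\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}

\title{Totally positive tropical cones from exchange relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bossinger showed that a seed of a cluster algebra presented by a suitable Khovanskii basis determines a maximal prime cone in the totally positive tropicalization, whose rays are computed from $\gv$-vectors and a fully extended exchange matrix. We give a short proof of this theorem that stays within one seed. The Laurent expansions of the generators show that a cone of weights degenerates the ideal of relations to a toric ideal, and the exchange relations show that no other weight does. Total positivity follows by evaluating at $(1,\dots,1)$. The Khovanskii hypothesis at the neighbouring seeds turns out to be unnecessary.
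\end{abstract}

\section{Introduction}

Speyer and Williams \cite{SW05} introduced the totally positive part $\trop^+(J)$ of the tropicalization of an ideal $J$ and found, for Grassmannians, that it is closely related to the cluster complex. Bossinger \cite[Theorem 1.1]{Bos22} established a general link of this kind by attaching to a seed a maximal prime cone of $\trop^+(J)$ with explicit rays. The purpose of this note is to prove that theorem by elementary means.

\medskip
{\bf Seeds and presentations.}
Let $A$ be a skew-symmetrizable cluster algebra of geometric type over $\RR$ with $n$ mutable and $m$ frozen directions, and put $r=n+m$. Frozen variables count as cluster variables and are not inverted. A seed $s$ has variables $A_1,\dots,A_r$ and an $r\times n$ exchange matrix $B_s$ with columns $b_1,\dots,b_n$. A {\bf fully extended exchange matrix} is an $r\times r$ matrix $\widetilde{B_s}=(b_{ij})$ whose first $n$ columns are $b_1,\dots,b_n$ and which satisfies
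\begin{equation}\label{eq:skew}
d_kb_{ik}=-d_ib_{ki}\qquad(1\le i\le r,\ 1\le k\le n).
\end{equation}
The positive integers $d_i$ belong to the fixed data of $A$. We write $D=\diag(d_1,\dots,d_r)$, so $D$ is the identity in the skew-symmetric case.

When $B_s$ has rank $n$, the $\gv$-vectors with respect to $s$ extend to a valuation $\gv_s:A\setminus\{0\}\to\ZZ^r$, see \S\ref{sec:gv}. A generating set $\cB=\{A_1,\dots,A_N\}$ of $A$ is a {\bf Khovanskii basis} for $\gv_s$ if every value of $\gv_s$ is a non-negative integer combination of the $\gv_s(A_j)$. Let $J_\cB\subset\RR[x_1,\dots,x_N]$ be the ideal of relations among the $A_j$. We keep the standing assumption of \cite[\S2.1, \S2.2]{Bos22} that the presentation is {\bf positively graded}: $J_\cB$ is homogeneous for some positive integer degrees of the $x_j$.

Let $G$ be the $r\times N$ matrix with columns $\gv_s(A_j)$, and put $G_{s;\cB}=D^{-1}G$. In the lattice notation of \cite{Bos22}, $G$ lists the $\gv$-vectors in the basis $(f_i)$, and $G_{s;\cB}$ lists them in the basis $(d_if_i)$ dual to the seed. Weights are row vectors and exponents are column vectors.

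\begin{Theorem}\label{thm:main}
Let $s$ be a seed with $B_s$ of rank $n$, and let $\cB$ be a finite set of cluster variables that includes those of $s,\mu_1(s),\dots,\mu_n(s)$. Suppose that $\cB$ is a Khovanskii basis for $\gv_s$.
\begin{enumerate}
\item[(i)] The set
\[
\tau_s:=\{wG:\ w\in\RR^r,\ wb_1\ge0,\dots,wb_n\ge0\}
\]
is a maximal prime cone of $\trop(J_\cB)$, and it lies in $\trop^+(J_\cB)$.
\item[(ii)] If $\widetilde{B_s}$ is any invertible fully extended exchange matrix, then the first $n$ rows of
\[
-\widetilde{B_s}^{-T}G_{s;\cB}
\]
generate the rays of $\tau_s$, and the last $m$ rows are a basis of its lineality space. The same holds for $\widetilde{B_s}^{-1}G$.
\end{enumerate}
\end{Theorem}

The rank condition is automatic when an invertible $\widetilde{B_s}$ exists. Thus Theorem~\ref{thm:main} contains \cite[Theorem 1.1 and Corollary 3.19]{Bos22}. It does not require the full Fock--Goncharov conjecture, nor that $\cB$ be a Khovanskii basis for the valuations $\gv_{\mu_k(s)}$; both are assumed there.

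Two conventions enter the formula in (ii). First, our initial forms collect the terms of \emph{least} weight, as in the computation \cite[Example 3.16]{Bos22}. The definition in \cite[\S2]{Bos22} uses greatest weight. This negates every cone, so the rays are then given by $-\widetilde{B_s}^{-1}G$, which is the inverse of the tropicalized dual ensemble map in \cite[Table 1]{Bos22} applied to the $\gv$-vectors. Second, when $D$ is not the identity, the transposed formula requires the basis $(d_if_i)$. Remark~\ref{rmk:conventions} shows that both choices are forced if the transposed formula is to be true.

\medskip
{\bf Comparison with earlier work.}
The only previous proof we know is the original one. It obtains a prime cone from higher rank Gr\"obner theory \cite{KM19,Bos21}. It finds the rays by constructing such a cone for each neighbouring seed and comparing them through tropicalized cluster ensemble maps for the Langlands dual data. For total positivity it uses the toric degeneration of \cite[Theorem 8.30]{GHKK18}, positivity of Laurent coefficients, and a criterion for an ideal to be totally positive.

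We replace these steps by Proposition~\ref{prop:cone}, which determines all weights whose initial ideal is the toric ideal of $G$. Besides the existence of the Gr\"obner fan, the only result we quote is the standard shape \eqref{eq:pointed} of a cluster variable, which already underlies the definition of $\gv_s$.

The ``if'' half of Proposition~\ref{prop:cone} is a Laurent version of Sturmfels' criterion for SAGBI bases \cite[Theorem 11.4]{Stu96}, and Lemma~\ref{lem:span} is the subduction of Robbiano--Sweedler and Kapur--Madlener (see \cite[Chapter 11]{Stu96}). We prove both in full. Kaveh and Manon \cite{KM19} extended these ideas to Khovanskii bases, and Borovik, Duff and Shehu \cite[\S3.3]{BDS24} use the criterion to map normal cones of Newton polytopes to prime cones. The saving comes from combining this with the ``only if'' half, which reads the walls of the cone from the exchange relations of $s$. Initial forms of these relations are computed in \cite[Lemma 3.17]{Bos22}, where they serve to compare two cones. In finite type, exchange relations also cut out the Gr\"obner cone of a monomial initial ideal \cite[Corollary 5.3.2]{INT21}; see also \cite{IS25}.

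\subsection{Application}
Adjacency of cones, which is a step in the original proof \cite[Proposition 3.18]{Bos22}, now becomes a consequence.

\begin{Corollary}\label{cor:adjacent}
If $s$ and $s'=\mu_k(s)$ both satisfy the hypotheses of Theorem~\ref{thm:main} for the same set $\cB$, then $\tau_s\cap\tau_{s'}$ is a facet of each of the two cones.
\end{Corollary}

\subsection{Structure of the paper}
Definitions and quoted facts are collected in \S\ref{sec:background}. Theorem~\ref{thm:main} is proved in \S\ref{sec:cone} and Corollary~\ref{cor:adjacent} in \S\ref{sec:adjacent}.

\section{Initial ideals and g-vectors}\label{sec:background}

\subsection{The Gr\"obner fan and its totally positive part}

Let $S=\RR[x_1,\dots,x_N]$ and $u\in\RR^N$. The {\bf weight} of $x^a$ is $ua$, and the {\bf initial form} $\init_u(f)$ of a nonzero $f\in S$ is the sum of its terms of least weight. The {\bf initial ideal} $\init_u(J)$ is generated by the initial forms of the nonzero elements of $J$. In particular it is homogeneous for the grading by $u$-weight.

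Let $J$ be positively graded. The classes of weights with a common initial ideal are the relative interiors $\sigma^\circ$ of the cones $\sigma$ of a complete fan, the {\bf Gr\"obner fan}. Writing $\init_\sigma(J)$ for that common ideal, we have
\begin{equation}\label{eq:face}
\init_\sigma(J)=\init_v(\init_\tau(J))\qquad\text{if $\tau$ is a face of $\sigma$ and $v\in\sigma^\circ$.}
\end{equation}
See \cite[Propositions 1.12, 1.13, 2.3 and 2.4]{Stu96}. All cones have the same {\bf lineality space} $\{u:\init_u(J)=J\}$, and {\bf rays} are understood modulo this space.

\begin{Definition}
A cone $\sigma$ belongs to $\trop(J)$ if $\init_\sigma(J)$ contains no monomial. It belongs to $\trop^+(J)$ if $\init_\sigma(J)$ contains no nonzero polynomial with non-negative coefficients. It is {\bf prime} if $\init_\sigma(J)$ is a binomial prime ideal.
\end{Definition}

By \eqref{eq:face} the first two conditions pass to faces, so $\trop^+(J)\subset\trop(J)$ are subfans.

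\subsection{The valuation of a seed}\label{sec:gv}

For $q\in\ZZ^r$ write $z^q=A_1^{q_1}\cdots A_r^{q_r}$, and put $\hat y_k=z^{b_k}$. Split $b_k=b_k^+-b_k^-$ into non-negative vectors with disjoint supports. The new variable $A_k'$ of $\mu_k(s)$ is defined by the {\bf exchange relation}
\begin{equation}\label{eq:exchange}
A_kA_k'=z^{b_k^-}+z^{b_k^+}.
\end{equation}
Every cluster variable can be written as
\begin{equation}\label{eq:pointed}
z^g\,F(\hat y_1,\dots,\hat y_n),\qquad\text{where $g\in\ZZ^r$ and $F$ is a polynomial with $F(0)=1$.}
\end{equation}
This is the separation formula \cite[Corollary 6.3]{FZ07}, and $g$ is the (extended) {\bf $\gv$-vector}. The constant term is given by \cite[Proposition 5.6]{FZ07} and \cite[Corollary 5.5]{GHKK18}. In particular $A$ lies in $L:=\RR[A_1^{\pm1},\dots,A_r^{\pm1}]$.

Assume that $b_1,\dots,b_n$ are linearly independent. Fix any translation invariant total order on $\ZZ^r$ in which all $b_k$ are positive, that is, any linear refinement of the dominance order.

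\begin{Definition}
For $f\in A\setminus\{0\}$ let $\gv_s(f)$ be the least exponent that occurs in $f\in L$.
\end{Definition}

By \eqref{eq:pointed}, the value of a cluster variable is its $\gv$-vector. This is the lowest term valuation of \cite{FO20}. In \cite{Bos22,BCMN23} one takes instead the least index $q$ in the expansion of $f$ in theta functions $\vartheta_q$. The two definitions agree, because by construction $\vartheta_q$ is $z^q$ times a series in the $\hat y_k$ with constant term $1$ \cite[\S3]{GHKK18}. Theta functions play no further role.

\section{The cone of a seed}\label{sec:cone}

We assume the hypotheses of Theorem~\ref{thm:main} and abbreviate $J=J_\cB$. The variables of $s$ are listed first in $\cB$, so $G$ begins with an $r\times r$ identity block. The mechanism can already be seen with one mutable direction.

\begin{Example}\label{exp:rank one}
Take $n=1$, $m=2$ and $b_1=(0,2,-1)^T$, and put $A_4=A_1'$. Then $J=(x_1x_4-x_3-x_2^2)$ is homogeneous for the degrees $(1,1,2,1)$, and $\gv_s(A_4)=(-1,0,1)^T$. The four cluster variables form a Khovanskii basis, since $A_1,A_2,A_4$ generate $A$ and have linearly independent values. For $u=wG=(w_1,w_2,w_3,w_3-w_1)$ the three terms of the relation have weights $w_3$, $w_3$ and $2w_2$. Its initial form is therefore $x_1x_4-x_3$ exactly when $wb_1=2w_2-w_3>0$.
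\end{Example}

\subsection{The toric ideal of g-vectors}

We compare the two algebra homomorphisms
\[
\pi:S\to L,\quad x_j\mapsto A_j,\qquad\text{and}\qquad\varphi:S\to L,\quad x^a\mapsto z^{Ga}.
\]
The kernel of $\pi$ is $J$. The kernel of $\varphi$ is a prime ideal, which we call $I$. Multiplying expressions \eqref{eq:pointed} gives
\begin{equation}\label{eq:monomial}
\pi(x^a)=z^{Ga}+\big(\text{a linear combination of the }z^{Ga+B_sc}\text{ with }0\ne c\in\ZZ_{\ge0}^n\big).
\end{equation}
For each $q\in\Sigma:=G\,\ZZ_{\ge0}^N$ choose one $a(q)\in\ZZ_{\ge0}^N$ with $Ga(q)=q$. Modulo the binomials
\begin{equation}\label{eq:binomials}
x^a-x^{a(Ga)}\in I,
\end{equation}
every polynomial lies in the span of the $x^{a(q)}$, and $\varphi$ is injective on that span. So these binomials span $I$. In particular every element of $I$ vanishes at $(1,\dots,1)$, and hence
\begin{equation}\label{eq:positive}
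\text{$I$ contains no nonzero polynomial with non-negative coefficients.}
\end{equation}

\begin{Lemma}\label{lem:span}
The elements $\pi(x^{a(q)})$, $q\in\Sigma$, span $A$.
\end{Lemma}

\begin{proof}
The grading of $A$ extends to its localization $L$, and each $z^q$ is homogeneous. Let $f\in A$ be nonzero and homogeneous of degree $e$. As $\cB$ is a Khovanskii basis, $q=\gv_s(f)$ lies in $\Sigma$. By \eqref{eq:monomial} the homogeneous element $\pi(x^{a(q)})$ has lowest term $z^q$, so it too has degree $e$. Subtracting a suitable multiple of it from $f$ leaves zero or an element of degree $e$ with larger value. This process stops, because the degree $e$ part of $A$ is finite dimensional and so involves only finitely many exponents.
\end{proof}

\subsection{Proof of the main result}

\begin{Proposition}\label{prop:cone}
A weight $u\in\RR^N$ satisfies $\init_u(J)=I$ if and only if $u=wG$ for some $w\in\RR^r$ with $wb_1>0,\dots,wb_n>0$.
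\end{Proposition}

\begin{proof}
Suppose that $u=wG$ with all $wb_k>0$, and give $z^q$ the weight $wq$. By \eqref{eq:monomial}, $\pi(x^a)$ is the sum of $\varphi(x^a)$, which has weight $ua$, and terms of larger weight. So if $f\in S$ has least weight $\lambda$, then the part of $\pi(f)$ of weight $\lambda$ is $\varphi(\init_u(f))$. For $f\in J$ this part is zero, which proves $\init_u(J)\subset I$.

For the other inclusion let $x^a$ be a monomial that is not one of the $x^{a(q)}$. By Lemma~\ref{lem:span}, $J$ contains a polynomial
\[
f=x^a-\sum_qc_q\,x^{a(q)}.
\]
Its initial form is a non-empty sum of some of its terms, and we have just seen that $\varphi$ sends it to zero. The monomials $\varphi(x^{a(q)})=z^q$ are distinct, so the only possible cancellation is between $x^a$ and the term with $q=Ga$. Thus $\init_u(f)=x^a-x^{a(Ga)}$. The binomials \eqref{eq:binomials} span $I$, so $\init_u(J)=I$.

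Conversely, suppose that $\init_u(J)=I$. Then $I$ is homogeneous for the $u$-weight, and by \eqref{eq:positive} it contains no monomial. If $Ga=Ga'$, the two terms of $x^a-x^{a'}\in I$ must therefore have the same weight. Such differences $a-a'$ span $\ker G$, so $u=wG$ for some $w$. Now fix $k\le n$ and let $x_k'$ be the variable of $S$ corresponding to $A_k'\in\cB$. By \eqref{eq:exchange} we have $\gv_s(A_kA_k')=b_k^-$ and
\[
h_k:=x_kx_k'-x^{b_k^-}-x^{b_k^+}\in J,
\]
where $x^{b_k^\pm}$ are monomials in $x_1,\dots,x_r$. The three terms of $h_k$ have images $z^{b_k^-},-z^{b_k^-},-z^{b_k^+}$ under $\varphi$, and weights $wb_k^-,wb_k^-,wb_k^+$. Since $\varphi(\init_u(h_k))=0$ and $b_k^+\ne b_k^-$, the third term does not occur in $\init_u(h_k)$. Hence $wb_k^+>wb_k^-$, that is, $wb_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The $b_k$ are linearly independent and $w\mapsto wG$ is injective. So the set of weights in Proposition~\ref{prop:cone} is non-empty and has closure $\tau_s$. Thus $\tau_s$ is a cone of the Gr\"obner fan with initial ideal $I$. It is prime, and it lies in $\trop^+(J)$ by \eqref{eq:positive}.

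To see that it is maximal, let $\tau_s$ be a face of $\sigma\in\trop(J)$ and take $v\in\sigma^\circ$. By \eqref{eq:face} the ideal $\init_v(I)=\init_\sigma(J)$ contains no monomial. Hence all binomials \eqref{eq:binomials} are $v$-homogeneous, so $\init_\sigma(J)=I$ and $\sigma=\tau_s$.

(ii) Let $P$ be any invertible $r\times r$ matrix whose $k$th column is a positive multiple of $b_k$ for each $k\le n$. Substituting $t=wP$ gives
\[
\tau_s=\{t\,P^{-1}G:\ t\in\RR^r,\ t_1\ge0,\dots,t_n\ge0\}.
\]
The rows of $P^{-1}G$ are linearly independent. So the first $n$ generate the rays of $\tau_s$, and the others are a basis of its lineality space. We may take $P=\widetilde{B_s}$. We may also take $P=-D\widetilde{B_s}^{T}$, whose $k$th column is $d_kb_k$ by \eqref{eq:skew}, and then
\[
P^{-1}G=-\widetilde{B_s}^{-T}D^{-1}G=-\widetilde{B_s}^{-T}G_{s;\cB}.\qedhere
\]
\end{proof}

\begin{Remark}\label{rmk:conventions}
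Neither convention in the introduction can be changed without changing the formula. The $k$th row of $-\widetilde{B_s}^{-T}G_{s;\cB}$, for $k\le n$, is $wG$ with $wb_k>0$. The part of $h_k$ of \emph{greatest} weight is then the single term $-x^{b_k^+}$, so this row does not lie in the tropicalization defined by greatest weights.

As for the basis, extend Example~\ref{exp:rank one} by
\[
D=\diag(1,2,1),\qquad\widetilde{B_s}=\begin{pmatrix}0&-1&1\\2&0&0\\-1&2&-1\end{pmatrix}.
\]
The first row of $-\widetilde{B_s}^{-T}$ is $-(0,1,2)$. Multiplying it by $G_{s;\cB}$ gives $-(0,\frac12,2,2)$, which generates the ray of $\tau_s$. Multiplying it by $G$ gives $-(0,1,2,2)$, which lies in the lineality space.
\end{Remark}

\begin{Remark}
The grading enters Proposition~\ref{prop:cone} only through Lemma~\ref{lem:span}. So the proposition also holds whenever $A$ is spanned by monomials in $\cB$ with distinct values. This covers the ungraded algebra of type $\mathtt A_2$ in \cite[Example 3.16]{Bos22}, which is spanned by cluster monomials. If $I$ and $J$ are extended to $\RR[x_1^{\pm1},\dots,x_N^{\pm1}]$, the proposition needs neither the grading nor the Khovanskii hypothesis. Indeed, $I$ is then generated by the binomials $x_j-x^{\gv_s(A_j)}$ with $j>r$, and these are the initial forms of the relations given by \eqref{eq:pointed}.
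\end{Remark}

\section{Application: cones of adjacent seeds}\label{sec:adjacent}

\begin{proof}[Proof of Corollary~\ref{cor:adjacent}]
We mark the data of $s'$ with a prime. Take a point $wG$ on the $k$th facet of $\tau_s$, so that $wb_k=0$ and $wb_j\ge0$ for all $j\le n$. Let $\nu$ be the valuation on the fraction field of $A$ that sends a nonzero element of $L$ to its least $w$-weight. By \eqref{eq:pointed},
\[
wG=(\nu(A_1),\dots,\nu(A_N)).
\]
Since $wb_k=0$, relation \eqref{eq:exchange} shows that all variables of $s'$ are $w$-homogeneous elements of $L$. Let $w'$ be the vector of their weights. These variables are algebraically independent, so $\nu$ also sends a nonzero Laurent polynomial in them to its least $w'$-weight.

By \cite[Proposition 3.9]{FZ07} we have
\[
\hat y_k'=\hat y_k^{-1},\qquad\hat y_j'=\hat y_j\,\hat y_k^{\max(b_{kj},0)}(1+\hat y_k)^{-b_{kj}}\quad(j\ne k).
\]
As $\nu(\hat y_k)=\nu(1+\hat y_k)=0$, it follows that $w'b_j'=\nu(\hat y_j')=wb_j$ for all $j\le n$. Applying \eqref{eq:pointed} in the seed $s'$ gives $w'G'=(\nu(A_1),\dots,\nu(A_N))=wG$. So our point lies on the $k$th facet of $\tau_{s'}$, and by symmetry the two facets coincide.

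Finally, $x^{b_k^+}$ has larger weight than $x^{b_k^-}$ on $\tau_s^\circ$, and smaller weight on $\tau_{s'}^\circ$ because $b_k'=-b_k$. Hence $\tau_s$ and $\tau_{s'}$ are distinct $r$-dimensional cones of a fan, and they meet exactly in their common facet.
\end{proof}

{\footnotesize
\begin{thebibliography}{BCMN23}

\bibitem[BDS24]{BDS24}
V.~Borovik, T.~Duff and E.~Shehu. SAGBI and Gr\"obner bases detection. arXiv:2404.16796, 2024.

\bibitem[Bos21]{Bos21}
L.~Bossinger. Full-rank valuations and toric initial ideals. \emph{Int. Math. Res. Not.}, 2021. arXiv:1903.11068.

\bibitem[Bos22]{Bos22}
L.~Bossinger. Tropical totally positive cluster varieties. arXiv:2208.01723, 2022.

\bibitem[BCMN23]{BCMN23}
L.~Bossinger, M.-W.~Cheung, T.~Magee and A.~N\'ajera Ch\'avez. Newton--Okounkov bodies and minimal models for cluster varieties. arXiv:2305.04903, 2023.

\bibitem[FZ07]{FZ07}
S.~Fomin and A.~Zelevinsky. Cluster algebras IV: Coefficients. \emph{Compos. Math.}, 143:112--164, 2007.

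\bibitem[FO20]{FO20}
N.~Fujita and H.~Oya. Newton--Okounkov polytopes of Schubert varieties arising from cluster structures. arXiv:2002.09912, 2020.

\bibitem[GHKK18]{GHKK18}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich. Canonical bases for cluster algebras. \emph{J. Amer. Math. Soc.}, 31:497--608, 2018.

\bibitem[INT21]{INT21}
N.~Ilten, A.~N\'ajera Ch\'avez and H.~Treffinger. Deformation theory for finite cluster complexes. arXiv:2111.02566, 2021.

\bibitem[IS25]{IS25}
N.~Ilten and K.~So. Gr\"obner cones for finite type cluster algebras. arXiv:2501.07065, 2025.

\bibitem[KM19]{KM19}
K.~Kaveh and C.~Manon. Khovanskii bases, higher rank valuations, and tropical geometry. \emph{SIAM J. Appl. Algebra Geom.}, 3:292--336, 2019.

\bibitem[SW05]{SW05}
D.~Speyer and L.~Williams. The tropical totally positive Grassmannian. \emph{J. Algebraic Combin.}, 22:189--210, 2005.

\bibitem[Stu96]{Stu96}
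B.~Sturmfels. \emph{Gr\"obner bases and convex polytopes}. University Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}
}

\end{document}
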